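\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\title{\bfseries\Large Commutators and Hatcher--Wagoner Invariants for Barbell Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tan showed that a half-unknotted $(2,n-2)$-barbell diffeomorphism of $M^n$, $n\geq4$, results from a pseudo-isotopy with a single eye of indices $(n-2,n-1)$, and computed its Hatcher--Wagoner invariants. We give a short proof, in which the eye is written down as one commutator in the middle level. The proof covers $(p,q)$-barbells for all $p,q\geq2$ with $p+q=n$, and it extends to immersed barbells. As a consequence, for $n\geq6$ every pseudo-isotopy with trivial first invariant comes from a single $(3,n-3)$-barbell.
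\end{abstract}

\section{Introduction}

Let $M$ be a compact connected oriented smooth manifold of dimension $n\geq4$. Its pseudo-isotopy group $\mathcal P(M)$ consists of the diffeomorphisms of $M\times I$ that fix $M\times0\cup\partial M\times I$ pointwise. An element $f$ \emph{results in} the diffeomorphism $f|_{M\times1}\in\Diff(M,\partial)$.

The work of Hatcher and Wagoner \cite{HW}, as corrected by Igusa \cite{Igusa}, provides homomorphisms
$$\Sigma:\pi_0\mathcal P(M)\to\Wh_2(\pi_1M),\qquad
\Theta:\ker\Sigma\to\Wh_1(\pi_1M;\Z_2\times\pi_2M)/\chi(K_3\Z[\pi_1M]),$$
and shows that $\Theta$ is an isomorphism when $n\geq6$. For dimension four see Singh \cite{Singh}. Here $\Wh_1$ is the quotient of $(\Z_2\times\pi_2M)[\pi_1M]$ by the diagonal action of $\pi_1M$ and by the multiples of $[1]$.

Budney and Gabai \cite{BG21,BG25} introduced an explicit source of diffeomorphisms. Let $p+q=n$ with $p,q\geq2$. An \emph{implanted $(p,q)$-barbell} $\beta=(R,S,\gamma)$ is an embedded copy of $S^p\times D^q\,\natural\,S^q\times D^p$ in $M$, with framed core spheres $R$ and $S$ (the \emph{cuffs}) and an arc $\gamma$ from $S$ to $R$ (the \emph{bar}). It supports a \emph{barbell diffeomorphism} $F_\beta$, well defined up to isotopy. We call $\beta$ \emph{half-unknotted} if $S$ is the boundary of an embedding $\Delta:D^{q+1}\hookrightarrow M$ and carries the framing induced by $\Delta$. For $p=2$ the framing condition is automatic, as $\pi_qSO(2)=0$. A half-unknotted $F_\beta$ is pseudo-isotopic to the identity \cite[Proposition 2.6]{BG25}, and Tan \cite{Tan} found the invariants of such a pseudo-isotopy when $p=2$.

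Tan's proof, the only one we know of, has several stages. It rewrites $F_\beta$ as a twist along a Montesinos twin and obtains an eye of indices $(1,2)$. It then trades this for an eye of indices $(n-2,n-1)$, using a one-parameter calculus of dotted spheres that extends a lemma of Gay \cite[Lemma 17]{Gay}. Finally it transports the intersections of the new family back to the barbell. The answer, however, involves only the circles $R\cap\Delta$.

\begin{question*}
Can the eye be written down directly from $F_\beta$ and $\Delta$?
\end{question*}

We show that it can. To state the result, push a finger of $R$ back along the bar until $\gamma$ meets $\Delta$ only at its initial point, and make $R$ transverse to $\Delta$. Then $R\cap\Delta$ is a union of circles $L_1,\dots,L_k$. We orient it as a transverse intersection, with the overall sign fixed in Section~\ref{sec:theta}. Each circle has three pieces of data:
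\begin{itemize}
\item a path $\delta_j$ in $\gamma\cup R$ from the initial point of $\gamma$ to $L_j$;
\item a singular disk $D_j$ in $R\setminus\gamma$ with oriented boundary $L_j$;
\item the framed bordism class $s_j\in\pi_1^s=\Z_2$ of $L_j\subset R$, framed by a normal frame of $\Delta$.
\end{itemize}
Since $M\to M/\Delta$ is a homotopy equivalence, we get classes $[\delta_j]\in\pi_1M$ and $[D_j]^{\delta_j}\in\pi_2M$, the second being based along $\delta_j$.

\begin{theorem}\label{thm:main}
Let $\beta$ be a half-unknotted implanted $(p,q)$-barbell in $M^n$. Then $F_\beta$ results from a pseudo-isotopy $f_\beta$ that has a Cerf diagram consisting of one eye of indices $(q,q+1)$, and
$$\Sigma(f_\beta)=0,\qquad \Theta(f_\beta)=\sum_{j=1}^k\bigl(s_j,[D_j]^{\delta_j}\bigr)\cdot[\delta_j].$$
If $p=2$, then every $s_j$ is zero, and $D_j$ may be taken to be the side of $L_j$ in $R$ away from the bar.
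\end{theorem}

The case $p=2$ is the main theorem of \cite{Tan} (Theorem 1.1 there), where the orientations are left implicit. For $p\geq3$, Tan constructs an eye with these indices and evaluates $\Theta$ for one family of $(3,n-3)$-barbells.

Here is the proof in outline. Surgery on a meridian of $S$ gives the middle level $N$ of a cancelling pair of handles, with attaching sphere $A$. The concentric spheres of $\Delta$ give an isotopy $U_r$ of $N$ that carries $A$ to $S$. The map $F=F_\beta$ fixes both of these spheres. The commutator
$$(U_1^{-1}F^{-1}U_1)\,F$$
is isotopic to the identity of $N$, because $U_1$ is, and this isotopy defines an eye. By its definition, $F$ becomes trivial after surgery on $S$. So the factor in parentheses becomes trivial after surgery on $A$, and the eye results in $F$. No twins, auxiliary eye or dotted calculus are needed, and the circles that define $\Theta$ are the $L_j$ themselves.

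\begin{remark}
The ingredients have the following sources. Lemma~\ref{lem:eye} is the standard construction of a pseudo-isotopy by parameterised surgery; compare \cite{Gay} and \cite[Proposition 2.7]{GH}. Lemma~\ref{lem:barbell} restates \cite[Propositions 2.5 and 2.9]{BG25}. We include proofs of both. Our commutator can be seen as a closed form of Gay's handle trade, and the two disks that we intersect are the ones Tan reaches at the end of her computation. Fern\'andez, Gay, Hartman and Kosanovi\'c \cite{FGHK} computed $\Theta$ for particular barbells in $S^1\times S^2\times I$, and viewed one barbell map from both components of a Hopf link. Gabai and Hartman \cite[Section 3]{GH} use surgery on a meridian of a cuff for a particular barbell in $S^4$. Both papers find the intersections from the image of the mid-ball, which we do not need.
\end{remark}

The construction also applies when $R$ is immersed. This recovers a second theorem of Tan.

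\begin{theorem}\label{thm:immersed}
For $n=4$, Theorem~\ref{thm:main} also holds for half-unknotted immersed barbells, with the paths $\delta_j$ and disks $D_j$ taken in the source of the immersion.
\end{theorem}

For $n\geq6$, Tan proves that $\ker\Sigma$ is generated by the pseudo-isotopies of $(2,n-2)$- and $(3,n-3)$-barbells. The formula for $p=3$ gives more.

\begin{theorem}\label{thm:single}
Let $n\geq6$, and let $f\in\mathcal P(M)$ have $\Sigma(f)=0$. Then $f$ is isotopic to $f_\beta$ for one half-unknotted implanted $(3,n-3)$-barbell $\beta$. In particular $f|_{M\times1}$ is isotopic to $F_\beta$.
\end{theorem}

Tan also studies the auxiliary pseudo-isotopy $g_\beta$ of lower index in its own right. It plays no role here, and we do not reprove the statements about it.

Section~\ref{sec:cerf} builds an eye from a loop of attaching spheres, and Section~\ref{sec:barbell} records two properties of barbell maps. Section~\ref{sec:commutator} constructs $f_\beta$, and Section~\ref{sec:theta} computes its invariants, which completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:immersed} and~\ref{thm:single} are proved in Sections~\ref{sec:immersed} and~\ref{sec:single}.

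\section{Cerf theory and loops of attaching spheres}\label{sec:cerf}

Ambient isotopies start at the identity and are stationary near the boundary. A framed sphere $X$ in a manifold $V$ is an embedding $S^a\times\R^b\hookrightarrow V$. Surgery on it gives
$$V_X=(V\setminus X)\cup(\R^{a+1}\times S^{b-1}),\qquad (v,ru)\sim(rv,u)\quad(|u|=|v|=1,\ r>0).$$
The new framed sphere $X^*=0\times S^{b-1}$ satisfies $V_X\setminus X^*=V\setminus X$, and surgery on $X^*$ gives back $V$. So a diffeomorphism of $V$ that is the identity near $X$ is the same thing as a diffeomorphism of $V_X$ that is the identity near $X^*$. \emph{We use one letter for both.}

Let $\pr:M\times I\to I$ be the projection. Following Cerf, one studies $f\in\mathcal P(M)$ through a generic path of functions from $\pr$ to $\pr\circ f$, equipped with gradient-like vector fields \cite[Part I, Chapter I]{HW}. The Cerf diagram plots the critical values. It is a single \emph{eye} if one pair of critical points is born and later dies, and there are no others.

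We describe a birth as seen from the top of $M\times I$. Let $E'\subset M$ be an embedded $p$-disk with boundary $m$. Give $m$ a \emph{$0$-framing}: a tubular neighborhood $S^{p-1}\times\R^{q+1}$ that meets $E'$ in $S^{p-1}\times[0,\infty)v_0$ for a unit vector $v_0$, and whose other $q$ directions extend to a normal frame of $E'$. Put
$$N=M_m,\qquad A=m^*,\qquad B=\text{the closure of }\Int E'\text{ in }N.$$
Then $A$ is a $q$-sphere and $B$ is a $p$-sphere, and they meet transversely in one point. Going down from $M\times1$, a $p$-handle along $m$ and a $(p+1)$-handle along $B$ form the standard cancelling pair. Hence the standard birth can be placed so that it ends at a Morse function $h$ with the following properties. It has two critical points, of indices $q$ and $q+1$. The level between them is $N$, with belt sphere $B$ and framed attaching sphere $A$. The upward flow induces the given identification of $N\setminus A$ with $M\setminus m$.

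\begin{lemma}\label{lem:eye}
Let $\phi_t$ be an isotopy of $N$ such that $\phi_1$ is the identity near $A$. Suppose that $\phi_1$, as a diffeomorphism of $N_A=M$, is isotopic to $F$. Then $F$ results from a pseudo-isotopy with one eye of indices $(q,q+1)$, with middle level $N$, belt sphere $B$ and framed attaching spheres $\phi_t(A)$.
\end{lemma}

\begin{proof}
Let $(h_t,\xi_t)$ be the birth, with $h_0=\pr$ and $(h_1,\xi_1)=(h,\xi)$. Use the flow of $\xi$ to write a band of levels just above $N$ as $N\times[0,1]$. Choose a smooth $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

Define $f$ to be the identity below the band and $(x,s)\mapsto(\phi_{\lambda(s)}(x),s)$ on it. Above the band, let $f$ preserve $h$ and send the trajectory through $(x,1)$ to the trajectory through $(\phi_1(x),1)$. Since $\phi_1$ is the identity near $A$, this extends by the identity across the ascending disk of the upper critical point. Thus $f$ is a pseudo-isotopy, it results in $\phi_1$, and $h\circ f=h$.

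The path $h_t$ followed by $h_{1-t}\circ f$ runs from $\pr$ to $\pr\circ f$ and has one eye. Give its second half the fields $f^*\xi_{1-t}$. Outside the band, $\xi$ and $f^*\xi$ have the same trajectories. We can therefore pause at $h$ and pass from $\xi$ to $f^*\xi$ through fields whose trajectories change only in the band, where they are $s\mapsto(\phi_{t\lambda(s)}^{-1}(x),s)$. At time $t$, flowing down through the band is the map $\phi_t$. So the framed attaching sphere in $N$ is $\phi_t(A)$, while $B$ does not move.

Finally, compose $f$ on the left with a level-preserving pseudo-isotopy that results in $F\phi_1^{-1}$. This does not change $\pr\circ f$.
\end{proof}

\section{Barbell diffeomorphisms and surgery on a cuff}\label{sec:barbell}

Let $\beta=(R,S,\gamma)$ and $\Delta$ be as in the introduction. Take the framed neighborhood $S^q\times\R^p$ of $S$ to miss $R$ and to meet $\Delta$ in $S^q\times[0,\infty)u_0$. We may assume that $\gamma$ leaves $S$ along a normal ray in a direction other than $u_0$. Choose $v_0\in S^q$ close to the initial point of $\gamma$ but different from it, and put
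$$E=v_0\times D^p,\qquad m=\partial E,\qquad J=E\cap\Delta=v_0\times[0,1]u_0.$$
So $E$ is a meridian disk of $S$. The arc $J$ runs from the point $*=E\cap S$ to the point $c=m\cap\Delta$.

We recall the definition of the barbell map from \cite{BG21,BG25}. The model barbell is the exterior of a trivial properly embedded $(p-1)$-disk in $S^p\times D^q$. Its cuffs are the core $S^p$ and a meridian sphere of the disk. One \emph{spins} the disk: a finger of it travels along the bar, sweeps once over the core and is withdrawn, its normal frame being carried along by the framing of the core. The end of an ambient isotopy extending this loop restricts to the barbell map on the exterior.

This model sits inside $M_S$. Let $Q=S^*$, and let $Y\cong S^p\times D^q$ be a thin regular neighborhood of $R\cup\gamma$ in $M_S$, disjoint from $m$. The bar now starts on $Q$, which meets $Y$ in a trivial $(p-1)$-disk. A meridian sphere of $Q$ is a parallel copy of $S$, so the exterior of $Q$ in $Y$ is the implanted barbell, pushed off $S$. Thus $F_\beta$ is the end of an isotopy of $M_S$ that spins $Q\cap Y$ around $R$.

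\begin{lemma}\label{lem:barbell}
The class of $F_\beta$ has a representative $F$ with the following properties.
\begin{enumerate}
\item[(a)] $F$ is the identity near $S\cup m$. As a diffeomorphism of $M_S$, it is the end of an isotopy that is stationary near $m$.
\item[(b)] $F^{-1}(E)=E\#_\gamma R$, the disk $E$ joined to $R$ by a thin tube along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) holds for any extension of the spinning loop that is supported in $Y$. For (b) we choose the extension by sliding along half-disks, a device used in \cite{KT}.

In $M_S$, the closure of $E\setminus *$ is an annulus from $Q$ to $m$. It meets $Y$ in a half-disk $H$ with flat side $Q\cap Y$. Form $H'=H\#_\gamma R$, attaching the tube inside a small closed $p$-disk $K\subset\Int H$. The framing of $R$ gives an embedding $\kappa:T\to Y$ of an open neighborhood $T$ of $H$ in $Y$, such that $\kappa(H)=H'$ and $\kappa$ is the inclusion near $H\setminus\Int K$.

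Let $\rho_t$ be an isotopy, compactly supported in $T\setminus\partial Y$, that slides $Q$ into $H$ and across $K$, so that $\rho_1(H)\subset H\setminus K$. Then $\rho'_t=\kappa\rho_t\kappa^{-1}$, extended by the identity, slides $Q$ along $H'$: up one side of the tube, over $R$, and down the other side. Near $Q$ we have $\rho'_1=\rho_1$. Going out by $\rho'_t$ and back by $\rho_t$ is therefore a loop, and it is the spinning loop. So we may take $F=\rho_1^{-1}\rho'_1$, and then $F(H')=\rho_1^{-1}\kappa\rho_1(H)=H$.
\end{proof}

\section{A commutator gives the \texorpdfstring{$(q,q+1)$}{(q,q+1)}-handle pair}\label{sec:commutator}

In this section $F\in\Diff(M,\partial)$ is any diffeomorphism with property (a), and $E'=F^{-1}(E)$.

Reparameterise $\Delta$, without changing it on the boundary, so that $J$ is the radius $\Delta([0,1]v_0)$ and $c=\Delta(0)$. Rotating a neighborhood of $c$ in $\Delta$ around $S$ gives a $0$-framing of $m=\partial E$, whose fibre at $c$ agrees with $\Delta$ near $0$. It is also a $0$-framing for $E'$, because $F$ is the identity near $m$. Form $N$, $A$ and $B$ from $E'$ as in Section~\ref{sec:cerf}.

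For $0<r\leq1$ consider the concentric spheres
$$a_r:S^q\to M\setminus m\subset N,\qquad a_r(v)=\Delta(rv),$$
framed by a normal frame of $\Delta$ together with $\partial_r$. For small $r$, in the chart $\R^p\times S^q$ around $A$, we have $a_r(v)=(ru_0,v)$, and the frame is constant after rescaling. So $a_r$, $0\leq r\leq1$, is a smooth path of framed spheres from $a_0=A$ to $a_1=S$.

\begin{proposition}\label{prop:commutator}
$F$ results from a pseudo-isotopy $f$ with one eye of indices $(q,q+1)$, with belt sphere $B$ and framed attaching spheres
$$A_t=\begin{cases}F^{-1}\circ a_{2t},&0\leq t\leq\frac12,\\ a_{2-2t},&\frac12\leq t\leq1.\end{cases}$$
\end{proposition}

\begin{proof}
Extend $a_r$ to an isotopy $U_r$ of $N$ such that $U_1$ carries a framed neighborhood of $A$ to that of $S$. Then $U_1$ induces a diffeomorphism $M=N_A\to N_S$. By (a), $F$ is isotopic to the identity on $(M_S)_m=N_S$. Hence
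$$G=U_1^{-1}F^{-1}U_1,$$
which is the identity near $A$, is isotopic to the identity as a diffeomorphism of $M$. Define an isotopy of $N$ by
$$\phi_t=\begin{cases}F^{-1}U_{2t}F,&0\leq t\leq\frac12,\\ U_{2-2t}\,GF,&\frac12\leq t\leq1.\end{cases}$$
The two formulas agree at $t=\frac12$, and we smooth the corner there by reparameterising $t$. Both $F$ and $G$ are the identity near $A$, so $\phi_t(A)=A_t$ as framed spheres. The end $\phi_1=GF$ is the identity near $A$ and is isotopic to $F$ on $M$. Now apply Lemma~\ref{lem:eye}.
\end{proof}

\section{Computing the Hatcher--Wagoner invariants}\label{sec:theta}

We recall the invariants of a pseudo-isotopy $f$ with one eye of indices $(q,q+1)$, where $2\leq q\leq n-2$; see \cite{HW,Singh} and the summary in \cite[Section 5]{Tan}. The invariant $\Sigma$ is read from the handle slides. One eye has none, so $\Sigma(f)=0$.

For $\Theta$, consider the traces $\bA=\bigcup_tA_t\times t$ and $\bB=B\times I$ in $N\times I$. When they are transverse, they meet in one arc and some circles. Orient $\bA\cap\bB$ as a transverse intersection, with the overall sign that makes the arc run from the birth to the death. Take a base point on the arc.

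\begin{definition}
For each circle $L\subset\bA\cap\bB$, choose paths $\delta^A\subset\bA$ and $\delta^B\subset\bB$ from the base point to a point of $L$. Choose also immersed disks $D^A$ in $\bA$ and $D^B$ in $\bB$ with oriented boundary $L$. Mapping to $M\times I\simeq M$, put
$$g_L=[\delta^B(\delta^A)^{-1}]\in\pi_1M,\qquad \sigma_L=[D^B\cup-D^A]^{\delta^B}\in\pi_2M.$$
The normal bundle of $L$ in $\bB$ is the restriction of that of $\bA$, so the framed spheres $A_t$ frame it. Let $s_L\in\Z_2$ be the difference, modulo $2$, between this framing and the one induced by $D^B$. Then
$$\Theta(f)=\sum_L(s_L,\sigma_L)\cdot[g_L].$$
\end{definition}

The framing induced by a disk is null-bordant, and one twist changes the bordism class. So $s_L$ is the class in $\pi_1^s$ of the framed circle $L\subset S^p\times I$. With the opposite sign convention for $\sigma_L$, one reverses all the circles in Theorem~\ref{thm:main}.

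Now return to Section~\ref{sec:commutator}, and assume that $E'$ is transverse to $\Delta$. Then $E'\cap\Delta$ consists of an arc from $*$ to $c$ and some circles. Orient it as a transverse intersection \emph{so that the arc starts at $*$}. For $E'=E\#_\gamma R$, this fixes the sign left open in the introduction. For each circle $L$, choose a path $\delta_L$ from $*$ to $L$ and a singular disk $D_L$ bounded by $L$, both in $\Int E'$. Let $s(L)\in\pi_1^s$ be the class of $L\subset E'$, framed by a normal frame of $\Delta$.

\begin{proposition}\label{prop:theta}
The pseudo-isotopy of Proposition~\ref{prop:commutator} satisfies
\begin{equation}\label{eq:theta}
\Theta(f)=\sum_{L\subset E'\cap\Delta}\bigl(s(L),[D_L]^{\delta_L}\bigr)\cdot[\delta_L].
\end{equation}
\end{proposition}

\begin{proof}
For $r>0$ the sphere $a_r$ meets $E$ transversely in the single point $\Delta(rv_0)$. Hence $A_t$ meets $B$ transversely in one point for all $t\leq\frac12$. So the first half of the loop contributes only part of the arc, and the reparameterisation near $t=\frac12$ is harmless.

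For $t\geq\frac12$, the trace $\bA$ is the graph of the function $t=1-r/2$ over the cylinder $(\Delta\setminus c)\cup A$. It is therefore transverse to $\bB$, and forgetting $t$ identifies this part of $\bA\cap\bB$ with $E'\cap\Delta$. The arc runs from $*$ to $c$, so the orientations agree.

Take $(*,\frac12)$ as base point. We may choose $\delta^B$ and $D^B$ to project, up to homotopy, to $\delta_L$ and $D_L$. We may choose $\delta^A$ and $D^A$ over $\Delta\setminus c$, which is simply connected because $q\geq2$. All four lie over $N\setminus A$, which the flow identifies with $M\setminus m$. Collapsing $\Delta$ gives $g_L=[\delta_L]$ and $\sigma_L=[D_L]^{\delta_L}$.

The normal frame of $\bA$ is $(e_1,\dots,e_{p-1},\partial_r)$, where the $e_i$ form a normal frame of $\Delta$. Along $L$ we may take the $e_i$ tangent to $E'$. Since $\partial_r-\frac12\partial_t$ is tangent to $\bA$, we may replace $\partial_r$ by $\partial_t$. After flattening the graph, the framed circle in $B\times I$ is thus the stabilisation of $(L;e_1,\dots,e_{p-1})$ in $E'$. Hence $s_L=s(L)$.
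\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Lemma~\ref{lem:barbell}, and let $f_\beta$ be given by Proposition~\ref{prop:commutator}. By Lemma~\ref{lem:eye}, the same eye serves for every representative of $F_\beta$. There is only one eye, so $\Sigma(f_\beta)=0$.

By (b) we have $E'=E\#_\gamma R$. The tube misses $\Delta$, so
$$E'\cap\Delta=J\sqcup L_1\sqcup\dots\sqcup L_k.$$
If the tube is thin, then $L_j$ and $D_j$ lie in the $p$-disk $R\cap E'$. A path in $E'$ from $*$ to $L_j$ follows the tube and then $R$, so it represents $[\delta_j]$. Thus \eqref{eq:theta} is the stated formula. When $p=2$, the class $s_j$ is the stabilisation of an element of $\pi_2(S^1)=0$.
\end{proof}

\section{Extension to immersed barbells}\label{sec:immersed}

Let $p=q=2$, and allow $R$ to be a framed immersed sphere, disjoint from $S$, with its double points off $\Delta$. Spinning $Q$ around $R$ is still a loop of framed embedded circles in $M_S$, provided the two sheets at each double point are visited at different times. Tan's \emph{immersed barbell diffeomorphism} \cite[Section 6]{Tan} is the end $F=\psi_1$ of an isotopy $\psi_t$ of $M_S$ extending this loop. Property (b) now holds only up to homotopy, and we show that this is enough.

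\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
The loop misses $m$, so we may choose $\psi_t$ stationary near $m$. Then (a) holds. Perturb $F$ away from $S\cup m$ so that $E'=F^{-1}(E)$ is transverse to $\Delta$. Propositions~\ref{prop:commutator} and~\ref{prop:theta} give a pseudo-isotopy $f_\beta$ with one eye, whose invariant is \eqref{eq:theta}.

Let $C=[0,1]\times S^1$, and let $e:C\to M_S$ parameterise the closure of $E\setminus *$, an annulus from $Q$ to $m$. The homotopy $\psi_tF^{-1}e$ runs from $F^{-1}e$ to $e$. It fixes $m$ and moves $Q$ through the spinning loop. Hence $F^{-1}e$ is homotopic rel boundary to $e\#_\gamma R$. The sum \eqref{eq:theta}, formed in the source of $e\#_\gamma R$, is the formula we want. It remains to see that the homotopy does not change the sum.

The closure $\widehat\Delta$ of $\Int\Delta$ in $M_S$ is a co-oriented $3$-sphere. Make the homotopy $C\times I\to M_S$ transverse to it, and let $\Gamma\subset C\times I$ be its preimage, an oriented surface. Compose the homotopy with the map $M_S\to M/\Delta$ that collapses $Q\cup\widehat\Delta$ to the base point. The composite is constant on $0\times S^1\times I$, so it has a based lift to the universal cover $\widetilde X$ of $M/\Delta$.

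For $g\in\pi_1M$, let $\Gamma_g$ be the union of the components of $\Gamma$ sent to the $g$-translate of the base point. The arcs in $C\times\partial I$ lie in $\Gamma_1$, and hence so does $\Gamma\cap(\partial C\times I)$. For $g\neq1$, the boundary of $\Gamma_g$ therefore consists of the circles $L$ with $[\delta_L]=g$ at the two ends of the homotopy. These circles miss the arcs, so their disks $D_L$ lie in $C$. Capping $\Gamma_g$ with these disks gives a $2$-cycle in $C\times I$, and $H_2(C\times I)=0$. As $\Gamma_g$ maps to a point, the coefficient of $[g]$ in $H_2(\widetilde X)=\pi_2M$ is the same at both ends. Multiples of $[1]$ vanish in $\Wh_1$, and every $s(L)$ is zero because $p=2$.
\end{proof}

\section{One \texorpdfstring{$(3,n-3)$}{(3,n-3)}-barbell suffices when \texorpdfstring{$n\geq6$}{n>=6}}\label{sec:single}

Tan \cite[Section 7]{Tan} realises $(1,0)\cdot[g]$ by taking $R$ to be a Hopf circle bundle over a small $2$-sphere. This follows an example of Farrell described by Hatcher \cite[Section 4]{Hatcher}; see also the Hopf-linked barbells of \cite{BG25}. We use the same bundle over arbitrary $2$-spheres and form a connected sum.

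\begin{proof}[Proof of Theorem~\ref{thm:single}]
Since $(0,\sigma)=(1,\sigma)+(1,0)$, we can write
$$\Theta(f)=\sum_{j=1}^k(1,\sigma_j)\cdot[g_j],\qquad k\geq1.$$
Fix an embedded $(n-2)$-disk $\Delta$ with boundary $S$. Choose disjoint embedded $2$-spheres $Z_1,\dots,Z_k$ such that $Z_j$ meets $\Delta$ transversely in one interior point and represents $g_j^{-1}\sigma_j\in\pi_2(M/\Delta)$. To find them, tube meridian spheres of $S$ to generic spheres disjoint from $\Delta$.

Let $\eta$ be the Hopf plane bundle over $S^2$. The normal bundle of $Z_j$ has rank $n-2\geq4$ and is determined by $w_2$, so it is $\eta\oplus\R^{n-4}$ or $\eta\oplus\eta\oplus\R^{n-6}$. Choose a thin tubular neighborhood of $Z_j$ that meets $\Delta$ in a fibre, and let $R_j\cong S^3$ be the circle bundle of a summand $\eta$ in it.

Then $L_j=R_j\cap\Delta$ is a fibre of the Hopf map $R_j\to Z_j$, and its framing is pulled back from $Z_j$. The Hopf map generates $\pi_1^s$, so $s_j=1$. A disk $D_j\subset R_j$ bounded by a fibre projects to $Z_j$ with degree $\pm1$. Reversing the orientation of $R_j$ reverses $L_j$, so we can orient $R_j$ to make $[D_j]=[Z_j]$.

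Join $S$ to $R_1$ by a bar $\gamma$, and form the oriented connected sum $R=R_1\#\cdots\#R_k$ along arcs from $R_j$ to $R_{j+1}$, with ends off the disks $D_j$. Choose the homotopy classes of the bar and of these arcs in turn so that $[\delta_j]=g_j$. By general position, their interiors miss one another, the spheres and $\Delta$. The normal bundle of $R\cong S^3$ is trivial, because $\pi_2SO(n-3)=0$. So $\beta=(R,S,\gamma)$ is a half-unknotted $(3,n-3)$-barbell, and Theorem~\ref{thm:main} gives $\Theta(f_\beta)=\Theta(f)$. Since $\Theta$ is injective on $\ker\Sigma$ for $n\geq6$ \cite{HW,Igusa}, $f$ is isotopic to $f_\beta$.
\end{proof}

\end{document}
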